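# The Sinha spectral sequence on Fox–Neuwirth cells: a closed formula for all differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula, over $\mathbb Z$ and for every $m\ge2$, for a multicomplex on the unsubdivided Fox–Neuwirth cells that computes every page of the Sinha spectral sequence for long knots in $\mathbb R^m$. Its coefficients count lines meeting prescribed cones. We also compute the first higher differential, in every dimension and with all coefficients, by an elementary recursion on the $E_1$-page.

## 1. Introduction

Let $K_m(n)$ be the closure of the image of $\mathrm{Conf}_n(\mathbb R^m)$ in $\prod_{i<j}S^{m-1}$ under the maps $u_{ij}=(x_j-x_i)/|x_j-x_i|$. The map $\mathrm{Conf}_n(\mathbb R^m)\to K_m(n)$ is a homotopy equivalence, and the $K_m(n)$ form a cosimplicial space [S1, S2]. The coface $d^t\colon K_m(n-1)\to K_m(n)$ doubles the point $t$ if $0<t<n$. It adds a new first point if $t=0$, and a new last point if $t=n$. We take all new directions $u_{ij}$ to be $e_1$; any other choice differs by a rotation.

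The *Sinha spectral sequence* is the (co)homology spectral sequence of this cosimplicial space. For $m\geq4$ it converges to the (co)homology of the space of long knots modulo immersions [S2, Theorem 7.2].

### Previous results

For $m\ge3$ the sequence collapses rationally [LTV, ST, Mo1]. Over $\mathbb Z_p$, only the differentials $d_{1+j(m-1)(p-1)}$ can be nonzero [BH].

Marino [Ma] presents the sequence by a bicomplex whose generators are *chains* of Fox–Neuwirth trees, that is, cells of a barycentric subdivision. Homotopy transfer shows that some multicomplex exists on the trees themselves, but gives no closed formula.

Marino and Salvatore [MS] worked out such a multicomplex for $m=2$. For $m=3$ they found the operators $D_0,\dots,D_3$ over $\mathbb F_2$, and used them to show by computer that $d_3\neq0$. They ask for the higher $D_i$, for a geometric reason behind their formulas, and for the cases of higher dimension and odd characteristic.

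### New results

The first theorem answers these questions. Let $X(n)$ be the free abelian group on the Fox–Neuwirth cells of $\mathrm{Conf}_n(\mathbb R^m)$, and let $X=\bigoplus_{n\ge0}X(n)$.

**Theorem A.** *Let $m\ge2$. Formula (4) below defines a differential $D=\sum_{r\ge0}D_r$ on $X$, with $D_r\colon X(n)\to X(n-r)$. For every abelian group $A$, the spectral sequences of $X\otimes A$ and $\mathrm{Hom}(X,A)$ are isomorphic, from the first page on, to the Sinha spectral sequences in cohomology and homology with coefficients in $A$.*

The operator $D_r$ is a sum of matrices indexed by the $r$-fold cofaces. Each entry of these matrices is $0$ or $\pm1$ and is read off from one linear system.

The second theorem gives a much smaller formula for the first higher differential. Let $\mathsf E_{n,k}$ be the free abelian group on the monomials
$$x_{i_1j_1}\cdots x_{i_kj_k},\qquad 1\le i_a<j_a\le n,\quad j_1<\dots<j_k .$$
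Call $k$ the *weight*, and put $\mathsf E=\bigoplus\mathsf E_{n,k}$.

For $m\ge2$ these monomials are a basis of $H^{k(m-1)}(K_m(n))$ [Co]. Here $x_{ij}$ is pulled back from the sphere by $u_{ij}$. The generators commute up to the sign $(-1)^{m-1}$, and
$$x_{ij}^2=0,\qquad x_{il}x_{jl}=x_{ij}x_{jl}-x_{ij}x_{il}\quad(i<j<l).$$
The alternating sum $\sum(-1)^t(d^t)^*$ is an operator $\delta_m$ on $\mathsf E$ that depends only on the parity of $m$. Write it as $\delta_{\rm ev}$ or $\delta_{\rm odd}$. The two operators agree modulo $2$.

The space $K_1(n)$ is the set of linear orders. Let $x_{ij}$ be the indicator function of "$j$ precedes $i$". These functions commute, and
$$x_{ij}^2=x_{ij},\qquad x_{il}x_{jl}=x_{ij}x_{jl}-x_{ij}x_{il}+x_{il}.$$
So the same $n!$ monomials span $H^0(K_1(n))$ and are therefore a basis (compare [VG]). In this case
$$\sum(-1)^t(d^t)^*=\delta_{\rm odd}+T_1+(\text{terms lowering the weight by at least }2),$$
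which defines $T_1\colon\mathsf E_{n,k}\to\mathsf E_{n-1,k-1}$. Put $\delta_1=\delta_{\rm odd}$ and define recursively
$$T_m=\tfrac12\,(\delta_mT_{m-1}-T_{m-1}\delta_m)\colon\ \mathsf E_{n,k}\to\mathsf E_{n-m,k-1}.\tag{1}$$
Each $T_m$ anticommutes with $\delta_m$. Since $\delta_{m+1}\equiv\delta_m$ modulo $2$, induction shows that every $T_m$ is an integer matrix.

For degree reasons, the cohomology spectral sequence in dimension $m$ has $E_2=E_m=H(\mathsf E\otimes A,\delta_m)$.

**Theorem B.** *For all $m\ge2$ and all $A$, the differential $d_m$ is induced by $T_m$. In particular, let $A=\mathbb F_2$, and let $w$ be the sum of the Bocksteins of $\delta_{\rm ev}$ and $\delta_{\rm odd}$. Then*
$$d_m=\sum_{a=0}^{m-1}\binom{m-1}{a}\,w^a\,T_1\,w^{m-1-a}.$$

For example, the differential studied in [MS] is the transpose of $w^2T_1+T_1w^2$. Its computation now starts in $\mathsf E_{9,5}$, of rank $67{,}284$. The corresponding group of Fox–Neuwirth cells has rank $284{,}497{,}920$.

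**Corollary C.** *If the mod $2$ Sinha spectral sequence collapses at $E_2$ in dimension $m$, then it does so in every higher dimension.*

We do not decide whether the sequence collapses for $m\ge4$.

**Remark.** Our proofs do not use [Ma] or [MS]. This matters, because the outer cofaces as printed in [Ma] are not order preserving for $m\ge3$. The comparable trees $1<_02$ and $2<_11$ are sent by $d_0$ to the incomparable trees $1<_{m-1}2<_03$ and $1<_{m-1}3<_12$.

**Sources of ideas.** The operation $b_2$ below is the displacement rule of Fulton and Sturmfels [FS], used for diagonals of polytopes in [LA]. Proposition 2 follows the usual boundary argument for Morse-theoretic $A_\infty$-structures. The posets of Section 4 are the extended complete graph posets [Be, BFV]; maps to them from configuration spaces also appear in [BM]. The operator $T_1$ comes from the deformation of the Poisson operad to the associative operad, used rationally in [TW]. The use of a reflection in Section 5 parallels Willerton's half-integration of weight systems [Wi].

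## 2. The formula

### Cells

A *pattern* of height $m$ on a finite set $S$ assigns to each pair of distinct elements one relation $i<_aj$ or $j<_ai$, with *depth* $0\le a<m$. Write $\gamma\le\gamma'$ if, on each pair, either the two relations agree or the depth in $\gamma$ is smaller.

A configuration $x$ in $\mathbb R^m$ has a pattern: $i<_aj$ if the first $a$ coordinates of $x_j-x_i$ vanish and the next one is positive. A *Fox–Neuwirth cell* is the set of all configurations with a given pattern, if nonempty. We identify the cell with its pattern, and write $\mathrm{FN}_m(S)$ for the poset of cells.

Cells are given by rational linear equations and strict inequalities, so they make sense over any ordered field. Write $|C|$ for the codimension of $C$, and put $\|C\|=|C|-1$.

Sorting the points by their first coordinate identifies a cell $\Gamma\in\mathrm{FN}_m(n)$ with a word
$$\Gamma=C_1|\cdots|C_\ell .$$
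Here $(S_1,\dots,S_\ell)$ is an ordered partition of $\{1,\dots,n\}$ into nonempty *blocks*, and $C_i\in\mathrm{FN}_{m-1}(S_i)$. We have $|\Gamma|-n=\sum\|C_i\|$. For $n=0$ there is only the empty word.

### Counting lines

Let $\Bbbk=\mathbb Q(v_{i,a}: i\ge1,\ 1\le a<m)$. List the variables lexicographically. Order $\Bbbk$ by making each variable larger than every element of the field generated by the earlier ones.

Fix a finite set $S$ of positive integers, and let $v=(v_{i,a})_{i\in S}\in(\Bbbk^{m-1})^S$. The letters $B,C,C_i$ denote cells of $\mathrm{FN}_{m-1}(S)$ over $\Bbbk$.

Put $N_C=(\Bbbk^{m-1})^S/\operatorname{span}C$. For $B\le C$, the *local cone* $B/C\subset N_C$ consists of the classes of those $z$ for which $c+\varepsilon z\in B$ for all small $\varepsilon>0$, where $c\in C$.

On a pair of depth $a$ in $C$, the pattern of $c+\varepsilon z$ is determined by the first nonzero entry among the first $a$ coordinates of $z_j-z_i$. If there is no such entry, it is the pattern of $C$. This description gives two facts.

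* **(L1)** The cones $B/C$ partition $N_C$, and $C/C=\{0\}$. Each $B/C$ is a nonempty subset of $\ker(N_C\to N_B)$ cut out by strict linear inequalities.
* **(L2)** Let $y\in B/C$ and $z\in N_C$. Then $y+\varepsilon z\in B'/C$ for all small $\varepsilon>0$ if and only if $B'\le B$ and the image of $z$ in $N_B$ lies in $B'/B$.

Let $\mathbf C=(C_1,\dots,C_j)$, with $j\ge1$ and all $C_i\le C$. On $V=N_C\times\Bbbk^j$, with coordinates $(x,s)$, put $y_i=x+s_iv$. Let $\theta=(v;-1,\dots,-1)\in V$. Define
$$M(\mathbf C;C)=\{(x,s):\ s_1<\dots<s_j,\ \ y_i\in C_i/C\text{ for all }i\}\,/\,\Bbbk\theta .$$
This is the space of lines of direction $v$ with marked points in $C_1/C,\dots,C_j/C$, in that order. It is an open convex cone in $(\ker\Lambda)/\Bbbk\theta$, where
$$\Lambda=(y_1,\dots,y_j)\colon V\to\textstyle\bigoplus_iN_{C_i}.$$
Its expected dimension is
$$e(\mathbf C;C)=|C|-\textstyle\sum_i|C_i|+j-1 .$$

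**Lemma 1.** *If $M(\mathbf C;C)$ is nonempty, then $\Lambda$ is surjective, so $M(\mathbf C;C)$ has dimension $e(\mathbf C;C)$. This dimension is at least $1$, except in the trivial case $j=1$, $C_1=C$.*

*Proof.* Let $(x,s)$ represent a point of $M(\mathbf C;C)$. The annihilator $Z$ of the image of $\Lambda$ consists of the tuples $(f_i)$, with $f_i\in N_{C_i}^*\subset N_C^*$, such that $\sum f_i=0$ and $f_i(v)=0$ for all $i$.

All the spaces $N$ are defined over $\mathbb Q$. We may therefore apply a derivation $\partial=\partial/\partial v_{l,a}$ to the equation $x+s_iv=0$ in $N_{C_i}$. This gives
$$\partial x+(\partial s_i)v+s_i\,\partial v=0\quad\text{in }N_{C_i}.$$
Apply $f_i$ and sum over $i$ to get $\sum s_if_i(\partial v)=0$. The vectors $\partial v$ span $N_C$, so $(s_if_i)\in Z$.

By iteration, $\sum s_i^rf_i=0$ for all $r\ge0$. The $s_i$ are distinct, so every $f_i$ vanishes by the Vandermonde determinant. Thus $\Lambda$ is surjective. Finally, $M(\mathbf C;C)$ contains $0$ only in the trivial case. ∎

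A *coorientation* of $C$ is a nonzero top-degree form $\alpha_C$ on $N_C$, up to a positive factor. For open cells take $\alpha_C=1$. Let $\mathcal A(S)$ be the abelian group generated by cooriented cells, where reversing the coorientation changes the sign. On $V$ put
$$\omega_i=y_i^*\alpha_{C_i},\qquad \Omega=ds_j\wedge\dots\wedge ds_1\wedge\alpha_C,\qquad \sigma=\textstyle\sum_i(j-i)|C_i| .$$

Suppose that $e(\mathbf C;C)=1$ and $M(\mathbf C;C)$ is nonempty, so that it is a ray through some $\rho$. By Lemma 1 there is a scalar $\lambda\ne0$ with
$$\omega_1\wedge\dots\wedge\omega_j=\lambda\,\iota_\rho\iota_\theta\Omega .\tag{2}$$
Here $\iota$ denotes contraction. Set $[\mathbf C:C]=(-1)^\sigma\operatorname{sgn}\lambda$. In all other cases set $[\mathbf C:C]=0$. Define
$$b_j(C_1,\dots,C_j)=\sum_C\,[\mathbf C:C]\;C .\tag{3}$$
This operation has degree $+1$ for the grading $\|\cdot\|$.

For $j\ge2$ the coefficient is computed as follows. Normalize $s_1=0$ and $s_j=1$. Then $\Lambda=0$ is a square linear system in $(s_{j-1},\dots,s_2,x)$. If it has a solution satisfying the inequalities, then $[\mathbf C:C]$ is $(-1)^{j+\sigma}$ times the sign of its determinant. Otherwise $[\mathbf C:C]=0$. In particular, the unique cell $u$ on a one-point set satisfies
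$$b_2(u,u)=u,\qquad b_j(u,\dots,u)=0\quad(j\neq2).$$

For an increasing injection $\kappa\colon S\to T$, let $\kappa_*C\in\mathcal A(T)$ be the sum of all cells that restrict to $C$ and have the same codimension as $C$. Each is cooriented by the pullback of $\alpha_C$. This construction is functorial.

The coefficients of $b_j(\kappa_{1*}C_1,\dots,\kappa_{j*}C_j)$, for $j\ge2$, are still $0$ or $\pm1$. Indeed, all choices of summands lead to the same square system, and its unique solution determines the summands by (L1).

### The differential

Identify $X(n)$ with $\bigoplus\mathcal A(S_1)\otimes\dots\otimes\mathcal A(S_\ell)$, summed over ordered partitions.

Let $1\le p\le q\le\ell$. Call $E\subset\{1,\dots,n-1\}$ *admissible for $[p,q]$* if each $t\in E$ satisfies $t\in S_a$ and $t+1\in S_b$ for some $p\le a<b\le q$.

Let $\pi\colon\{1,\dots,n\}\to\{1,\dots,n-\#E\}$ be the monotone surjection that identifies $t$ with $t+1$ for each $t\in E$. It is injective on each block. For $p\le a\le q$, regard $\pi_*C_a$ as an element of $\mathcal A(\pi(S_p\cup\dots\cup S_q))$.

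Put $\epsilon_p=(-1)^{\|C_1\|+\dots+\|C_{p-1}\|}$, and define
$$\begin{aligned}D(C_1|\cdots|C_\ell)={}&\sum_{p\le q}\ \sum_{E\text{ admissible}}\epsilon_p\;C_1|\cdots|\,b_{q-p+1}(\pi_*C_p,\dots,\pi_*C_q)\,|\cdots|C_\ell\\&-\mathbf 1_{S_1=\{1\}}\;C_2|\cdots|C_\ell\ +\ \mathbf 1_{S_\ell=\{n\}}\;\epsilon_\ell\;C_1|\cdots|C_{\ell-1}.\end{aligned}\tag{4}$$
The untouched blocks are relabelled in the evident way. We call the terms on the first line *inner* and the other two *outer*.

Number the gaps around the $n$ labels $0,\dots,n$. Each term of (4) deletes a set of gaps: $E$, $\{0\}$ or $\{n\}$. Let $\phi\colon[n']\to[n]$ be the increasing injection onto the surviving gaps, where $[n]=\{0,\dots,n\}$. This writes $D=\sum_\phi D_\phi$. The operator $D_r$ is the sum of the $D_\phi$ with $n-n'=r$.

**Example.** Let $m=3$ and $E=\{1,3,5\}$. We find the words whose differential contains the one-block word $C=(1<_12<_13)$. A line in $N_C$ describes three particles on an axis, with velocities $v_{1,1}<v_{2,1}<v_{3,1}$.

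There are eight words with two blocks: the eight terms of the diagonal of a hexagon. Words with three blocks correspond to the possible orders of the pairwise collisions, which are $(12,13,23)$ and $(23,13,12)$. Their blocks are
$$(\{1,3\},\{2,5\},\{4,6\})\quad\text{and}\quad(\{3,5\},\{1,6\},\{2,4\}).$$
This matches the count of ten terms for $D_3(123)$ in [MS], and the two terms singled out in the introduction of that paper.

## 3. The operator $D$ is a differential

**Proposition 2.** *The $b_j$ satisfy the $A_\infty$-relations*
$$\sum_{p\le q}\epsilon_p\;b\big(C_1,\dots,C_{p-1},b(C_p,\dots,C_q),C_{q+1},\dots,C_j\big)=0 .$$

*Proof.* Consider the coefficient of a cell $C$. We may assume that all $C_i\le C$ and that $e(\mathbf C;C)=2$. Put $M=M(\mathbf C;C)$. The nonzero terms are indexed by the triples $(p,q,B)$ for which both
$$M_{\rm in}=M(C_p,\dots,C_q;B)\quad\text{and}\quad M_{\rm out}=M(C_1,\dots,C_{p-1},B,C_{q+1},\dots,C_j;C)$$
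are rays. We first show that these triples correspond bijectively to the boundary rays of $M$.

*From a boundary ray to a triple.* Let $\rho\neq0$ be a boundary point of $M$, and let $\mu\in M$. Then $\rho+\varepsilon\mu\in M$ for all $\varepsilon>0$.

Split $\{1,\dots,j\}$ into the maximal intervals $I_1,\dots,I_r$ on which $s_i(\rho)$ is constant. For $i\in I_a$, the common point $y_i(\rho)$ lies in a unique cone $B_a/C$. Thus $\rho$ is a nonzero point of $M(B_1,\dots,B_r;C)$. By (L2), $\mu$ projects to a point of each $M(\mathbf C_{I_a};B_a)$. Expected dimensions add:
$$2=e(B_1,\dots,B_r;C)+\textstyle\sum_a e(\mathbf C_{I_a};B_a).$$
Since $\rho\notin M$, some pair $(\mathbf C_{I_a};B_a)$ is nontrivial. By Lemma 1, exactly one is nontrivial, and it and the outer cone both have dimension $1$. So $\rho$ determines a triple.

*From a triple to a boundary ray.* Regard $\rho\in M_{\rm out}$ as a point of $V$ with $s_p=\dots=s_q$. Lift a point of $M_{\rm in}$ to a vector $\nu\in V$.

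The outer map $\Lambda$ is surjective. Hence we can correct $\nu$ by a vector with $s_p=\dots=s_q$, so that $y_i(\nu)=0$ in $N_{C_i}$ for all $i\notin[p,q]$, without changing its image in $M_{\rm in}$. By (L2), $\rho+\varepsilon\nu\in M$ for small $\varepsilon>0$. Since $\rho\notin M$, it spans a boundary ray. The two constructions are mutually inverse.

*Signs.* If $M$ is empty, there are no terms. Otherwise $M$ is an open sector or an open half-plane, and has exactly two boundary rays. Fix $\mu\in M$, and consider a boundary ray $\rho$ with triple $(p,q,B)$. Put
$$k=q-p+1,\qquad a=\textstyle\sum_{i<p}|C_i|,\qquad \eta=d(s_q-s_p)\wedge\dots\wedge d(s_{p+1}-s_p).$$
Since $\mu$ projects into $M_{\rm in}$, equation (2) for the inner cone reads
$$\omega_p\wedge\dots\wedge\omega_q=(-1)^k\lambda_{\rm in}\,\iota_\mu(\eta\wedge y_p^*\alpha_B).$$

Insert this into $\omega_1\wedge\dots\wedge\omega_j$. Since $\iota_\mu\omega_i=0$, moving $\iota_\mu$ and $\eta$ to the front costs $(-1)^{ak}$. Now apply (2) for the outer cone. We have $\iota_\rho\eta=\iota_\theta\eta=0$ and $\eta\wedge\Omega_{\rm out}=(-1)^{(k-1)(j-q)}\Omega$. Therefore
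$$\omega_1\wedge\dots\wedge\omega_j=\lambda_\rho\,\iota_\mu\iota_\rho\iota_\theta\Omega,\qquad \lambda_\rho=(-1)^{k+ak+(k-1)(j-q)}\lambda_{\rm in}\lambda_{\rm out}.$$

From $|B|=\sum_{i=p}^q|C_i|-k+2$ we get
$$\sigma_{\rm in}+\sigma_{\rm out}\equiv\sigma+(k-1)a+k(j-q)\pmod 2 .$$
Also $\epsilon_p=(-1)^{a+p-1}$. The term indexed by $(p,q,B)$ is therefore
$$\epsilon_p(-1)^{\sigma_{\rm in}+\sigma_{\rm out}}\operatorname{sgn}(\lambda_{\rm in}\lambda_{\rm out})=(-1)^{\sigma+j}\operatorname{sgn}\lambda_\rho .$$
The two boundary rays lie on opposite sides of the line through $\mu$. So their numbers $\lambda_\rho$ have opposite signs, and the two terms cancel. ∎

**Lemma 3.** *For an increasing injection $\kappa\colon S\to T$,*
$$b_j(\kappa_*C_1,\dots,\kappa_*C_j)=\kappa_*b_j(C_1,\dots,C_j).$$

*Proof.* An increasing bijection induces an isomorphism of the ordered fields generated by the corresponding variables. So it preserves all coefficients, and we may assume that $\kappa$ is an inclusion. Compare the coefficients of a cell $C'$ on $T$, and let $C$ be its restriction to $S$.

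Suppose $|C'|=|C|$. Then each new point differs from all other points in its first coordinate. So $N_{C'}\to N_C$ is an isomorphism that identifies the local cones, and the coefficients agree.

Suppose $|C'|>|C|$. The coefficient on the right is $0$. A nonzero term on the left projects to a point of $M(\mathbf C;C)$, and $e(\mathbf C;C)=1-(|C'|-|C|)\le0$. By Lemma 1, $j=1$ and $C_1=C$, and the kernel of $N_{C'}\to N_C$ is a line. The two halves of this line are the local cones of the summands of $\kappa_*C_1$ that are $\le C'$. By (2), their contributions cancel. ∎

**Proposition 4.** *We have $D^2=0$. More precisely, the terms of $D^2$ that delete a given set of gaps sum to zero.*

*Proof.* Two inner operations on disjoint intervals anticommute, because each $b_j$ has odd degree.

Now consider an inner operation on an interval $I$, followed by one that involves the resulting block. Let $J\supset I$ be the interval of all the original blocks involved. Let $E$ be the set of all deleted gaps. Then $E$ is admissible for $J$.

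Conversely, given $J$, an admissible $E$, and any subinterval $I\subset J$, there is exactly one such composite. Its first step deletes those gaps of $E$ whose two labels both lie in blocks of $I$. For fixed $J$ and $E$, Lemma 3 identifies the sum over $I$ with the relation of Proposition 2 for the elements $\pi_*C_a$, $a\in J$. So this sum is zero.

By the signs in (4), the left and right outer operations anticommute. Each also anticommutes with the inner operations that do not touch its block.

It remains to consider an inner operation that produces a block which is then removed. That block is a singleton, so the operation is $b_2(u,u)=u$, applied at one end of the word. Write $W$ for the rest of the word and $\|W\|$ for its total degree.

* On $u|u|W$, this composite gives $-W$, while two left deletions give $+W$.
* On $W|u|u$, it gives $(-1)^{2\|W\|}W=W$, while two right deletions give $(-1)^{2\|W\|-1}W=-W$.

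In every case, the terms that cancel delete the same gaps. ∎

## 4. Proof of Theorem A

### A finite model

Let $\mathcal G_m(n)$ be the poset of patterns of height $m$ on $\{1,\dots,n\}$ that have no oriented cycle of constant depth. It contains $\mathrm{FN}_m(n)$. Define cofaces by the same rules as for $K_m$, with the direction $e_1$ replaced by the relation $<_0$. They are order preserving and create no cycle of constant depth.

Give each finite poset the topology whose open sets are the down-sets. We use two theorems of McCord [Mc].

* A finite poset is naturally weakly equivalent to its order complex.
* A continuous map to a finite poset is a weak equivalence if the preimage of every principal down-set is contractible.

**Lemma 5.** *Taking patterns gives weak equivalences $K_m(n)\to\mathcal G_m(n)$ that commute with the cofaces. Moreover, for each $\gamma\in\mathcal G_m(n)$, the poset $\{\Gamma\in\mathrm{FN}_m(n):\Gamma\le\gamma\}$ is weakly contractible.*

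*Proof.* Let $U_\gamma$ be the set of configurations with pattern $\le\gamma$. It is defined by the following open condition for each relation $i<_aj$ of $\gamma$: either one of the first $a$ coordinates of $x_j-x_i$ is nonzero, or the next one is positive.

For each $a$, choose a function $h_a\colon\{1,\dots,n\}\to\mathbb R$ that increases along the relations of depth $a$. For $a=m-1,\dots,0$ in turn, move the $(a+1)$-st coordinates of the points linearly to $h_a$. During step $a$:

* the conditions of smaller depth are unaffected;
* those of depth $a$ persist by convexity;
* those of larger depth hold because of the earlier steps.

So $U_\gamma$ is nonempty and contractible. By McCord's theorem, the maps $\mathrm{Conf}_n(\mathbb R^m)\to\mathcal G_m(n)$ and $U_\gamma\to\{\Gamma\le\gamma\}$ are weak equivalences. This proves the second claim.

The vectors $u_{ij}$ define a pattern at each point of $K_m(n)$, continuously and compatibly with the cofaces. Suppose this pattern had a cycle of constant depth $a$. Then the $(a+1)$-st coordinate of any nearby configuration would increase strictly around the cycle, which is impossible. So the pattern lies in $\mathcal G_m(n)$. The first claim follows because $\mathrm{Conf}_n(\mathbb R^m)\to K_m(n)$ is an equivalence. ∎

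Let $Y(n)$ be the simplicial chain complex of the order complex of $\mathcal G_m(n)$, with boundary $\partial$. Put $\partial^Y_{\rm id}=(-1)^n\partial$ and $\partial^Y_{d^t}=(-1)^{t+1}d^t_*$. Put $\partial^Y_\phi=0$ for all other injections $\phi$. By Lemma 5, this bicomplex computes the Sinha spectral sequence.

### Three properties of the formula

Let $X_*(n)$ be the dual of $X(n)$, with $\Gamma$ in degree $|\Gamma|$. Let $\partial_\phi$ be the transpose of $D_\phi$. A cell of degree $0$ is a word of singletons, that is, a permutation. Let $\mathrm{aug}$ send it to its sign.

**Lemma 6.**

1. *$\partial_\phi\Gamma'$ is a combination of cells $\Gamma\le\phi\Gamma'$.*
2. *In degree $1$, $\mathrm{aug}\circ\partial_{\rm id}=0$. In degree $0$, $\mathrm{aug}\circ\partial_{d^t}=(-1)^{t+1}\mathrm{aug}$.*
3. *For $\gamma\in\mathcal G_m(n)$, the cells $\Gamma\le\gamma$ span a subcomplex of $(X_*(n),\partial_{\rm id})$ with the homology of a point.*

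*Proof.* (1) Suppose $\Gamma'$ occurs in $D_\phi\Gamma$. For an outer term, $\Gamma=\phi\Gamma'$. For an inner term, consider a pair $i<j$.

* If $\pi(i)=\pi(j)$, then $i<_0j$ both in $\phi\Gamma'$ and, by admissibility, in $\Gamma$.
* If $i$ and $j$ do not both lie in the merged blocks, the two relations agree.
* In the remaining case the pair has positive depth in $\phi\Gamma'$. In $\Gamma$ it either has depth $0$ or lies in a single block. In the latter case, use the requirement $C_i\le C$ in (3).

(2) A cell of degree $1$ has one block $\{a,b\}$, carrying an open cell, and all its other blocks are singletons. Its two vertices $\cdots|a|b|\cdots$ and $\cdots|b|a|\cdots$ have equal coefficients and opposite signs as permutations.

Doubling an entry $t$ that stands in position $p$ has coefficient $(-1)^{p-1}$. It multiplies the sign of the permutation by $(-1)^{p+t}$. The outer cofaces preserve the sign, and have coefficient $(-1)^{t+1}$ by (4).

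(3) By [BZ, Theorem 3.13], $\mathrm{FN}_m(n)$ is the face poset of a regular CW complex in which $\Gamma$ has dimension $|\Gamma|$. We claim that every facet $\Gamma$ of $\Gamma'$ has coefficient $\pm1$ in $\partial_{\rm id}\Gamma'$.

The blocks of $\Gamma'$ are unions of consecutive blocks of $\Gamma$. Replacing $j$ consecutive letters $C_i$ by one letter $C$ raises the codimension by $(j-1)+(|C|-\sum|C_i|)$. Both summands are nonnegative. So there are two cases.

* One letter $C_1$ is replaced by a cell $C$ of codimension one more. Then $C_1/C$ is a ray, and $[C_1:C]=\pm1$.
* Two letters are merged, and $N_C=N_{C_1}\oplus N_{C_2}$. Then the linear system has a solution with $s_1<s_2$. Its marked points lie in the local cones of cells restricting to $C_1$ and $C_2$. By Lemma 1, these cells have codimensions $|C_1|$ and $|C_2|$. So the coefficient is again $\pm1$.

By (1), all other coefficients vanish. On a regular CW complex, any square-zero operator with these properties that is compatible with the augmentation is the cellular boundary for suitable orientations [Ms, Theorem IX.7.2]. Now apply the second claim of Lemma 5. ∎

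### The comparison map

We construct maps $f_\phi\colon X_*(n)\to Y(N)$ of degree $N-n$, for all increasing injections $\phi\colon[n]\to[N]$. We require that $f_\phi\Gamma$ be supported on the cone $\{\gamma\le\phi\Gamma\}$, and that
$$Z_\phi:=\sum_{\phi=\psi\chi}\big(f_\psi\partial_\chi-\partial^Y_\psi f_\chi\big)=0 .$$

Use induction on $N-n$, and then on $|\Gamma|$. In degree $0$ let $f_{\rm id}\Gamma=\mathrm{aug}(\Gamma)\,\Gamma$.

At a later step, set $f_\phi\Gamma=0$ provisionally and consider $z=Z_\phi\Gamma$. By Lemma 6(1), $z$ is supported on $\{\gamma\le\phi\Gamma\}$. Proposition 4 and the cosimplicial identities give
$$\sum_{\phi=\psi\chi}\big(\partial^Y_\psi Z_\chi+Z_\psi\partial_\chi\big)=0 .$$
By induction, this says that $\partial^Y_{\rm id}z=0$. If $z$ has degree $0$, its augmentation vanishes by Lemma 6(2). So $z$ bounds in the cone. Choose $f_\phi\Gamma$ in the cone with $\partial^Y_{\rm id}f_\phi\Gamma=z$. This completes the induction.

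For each down-set $Q\subset\mathcal G_m(n)$, the map $f_{\rm id}$ sends the span of the cells in $Q$ to the chains on $Q$. We claim that this restriction is a quasi-isomorphism. This is clear for empty $Q$, and follows from Lemma 6(3) for principal $Q$. Any other $Q$ is a union of two smaller down-sets, so the claim follows by Mayer–Vietoris and induction.

Thus $\sum f_\phi$ is a filtered chain map $\prod_nX_*(n)\to\prod_nY(n)$. On each column it is a quasi-isomorphism of finite free complexes, hence a homotopy equivalence. After applying $-\otimes A$ or $\mathrm{Hom}(-,A)$ columnwise, it induces an isomorphism on $E_1$, and hence on all later pages. This proves Theorem A. ∎

## 5. The first higher differential

We compare dimensions $m$ and $m+1$ by means of a reflection. In this section $m\ge1$. Note that $\mathcal G_1(n)=K_1(n)$.

### A weight filtration

For a simple graph $G$ on $\{1,\dots,n\}$, define $\mathcal G_m(G)$ like $\mathcal G_m(n)$, but with relations only on the edges of $G$. Let $\operatorname{rk}G$ be $n$ minus the number of components of $G$.

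Let $\mathcal C_m(n)$ be the homotopy colimit, over the poset of all such graphs, of the simplicial cochain complexes $C^*(\mathcal G_m(G))$. Concretely, it is the total complex with one shifted copy of $C^*(\mathcal G_m(G_0))$ for each chain $G_0\subsetneq\dots\subsetneq G_p$. It is a finite complex of free abelian groups. Let $W_k\mathcal C_m(n)$ be the subcomplex given by the graphs of rank at most $k$.

Let $\partial_tG$ be obtained from $G$ by identifying $t$ and $t+1$, and discarding loops and repeated edges. For $t=0$ or $t=n$, delete the first or last vertex instead. These operations satisfy the simplicial identities and do not increase the rank.

The coface rules define maps $\mathcal G_m(\partial_tG)\to\mathcal G_m(G)$, natural in $G$. So the $\mathcal C_m(n)$ have face maps that preserve $W$. The complete graph is the largest graph. Hence $\mathcal C_m(n)\to C^*(\mathcal G_m(n))$ is a quasi-isomorphism, compatible with the faces.

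**Lemma 7.** *The cohomology of $W_k\mathcal C_m(n)$ maps isomorphically onto $\bigoplus_{k'\le k}\mathsf E_{n,k'}\subset H^*(\mathcal G_m(n))$.*

*Proof.* Identify a partition with the corresponding disjoint union of complete graphs. Every graph lies in a smallest partition, which has the same rank. So the partitions of rank at most $k$ are homotopy cofinal among the graphs of rank at most $k$.

For a partition $\Pi$, the poset $\mathcal G_m(\Pi)$ is a product over the blocks. By the Künneth formula, its cohomology has as basis the monomials all of whose pairs lie within blocks. A monomial $x$ is a forest, so the partition $\Pi_x$ into its components has rank equal to the weight of $x$.

The functor $\Pi\mapsto H^*(\mathcal G_m(\Pi))$ is therefore a direct sum over monomials $x$. The summand for $x$ is $\mathbb Z$ on $\{\Pi\ge\Pi_x\}$ and $0$ elsewhere. On partitions of rank at most $k$, this summand is representable if $x$ has weight at most $k$, and zero otherwise. The higher colimits vanish, and the lemma follows. ∎

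Represent each monomial of weight $k$ by a cocycle in $W_k$. By Lemma 7, this gives a quasi-isomorphism on each graded piece of $W$. These pieces are finite and free. So $\mathcal C_m(n)$ has a $W$-preserving deformation retraction onto $\bigoplus_k\mathsf E_{n,k}$.

We use the homological perturbation lemma [Cr]. Let $(I,P,H)$ be a deformation retraction, and let $\zeta$ be a perturbation of the differential with $H\zeta$ locally nilpotent. Then adding $\sum_{a\ge0}P\zeta(H\zeta)^aI$ to the differential of the small complex gives a deformation retract of the perturbed complex. The new maps are given by similar series.

Apply this with $\zeta$ the alternating sum of the faces. We obtain a deformation retraction $(I,P,H)$ of $\operatorname{Tot}\mathcal C_m$ onto a complex $(\mathsf E,D^{(m)})$. None of these maps increases $n$ or the weight.

The group $\mathsf E_{n,k}$ has total degree $k(m-1)-n$. So the part of $D^{(m)}$ that lowers the weight by $j$ lowers $n$ by $1+j(m-1)$. Thus
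$$D^{(m)}=\delta_m+\tau_m+(\text{terms lowering the weight by at least }2),$$
with $\tau_m\colon\mathsf E_{n,k}\to\mathsf E_{n-m,k-1}$.

For $m\ge2$, the map $\tau_m$ induces $d_m$ with any coefficients. For $m=1$, all of $D^{(1)}$ lowers $n$ by one, so $D^{(1)}$ is the alternating sum of faces on $H^0$. Hence $\tau_1=T_1$.

### The reflection

Let $g$ be the involution of $\mathcal G_{m+1}(G)$ that reverses the relations of depth $m$. Its fixed poset is $\mathcal G_m(G)$. It commutes with the cofaces because $m\ge1$. It sends each $x_{ij}$ to $-x_{ij}$.

Let $\mathsf s$ act as $(-1)^k$ on weight $k$. The transferred chain map on $(\mathsf E,D^{(m+1)})$ has the form
$$PgI=\mathsf s\,(1+R+\cdots),\qquad R\colon\mathsf E_{n,k}\to\mathsf E_{n-m,k-1},$$
where the dots lower the weight by at least $2$.

Take the part of $D^{(m+1)}PgI=PgI\,D^{(m+1)}$ that lowers the weight by one. Since $\tau_{m+1}$ anticommutes with $\mathsf s$, we obtain
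$$2\tau_{m+1}=\delta_{m+1}R-R\,\delta_{m+1}.\tag{5}$$

Write $\bar{\mathsf E}=\mathsf E\otimes\mathbb F_2$, and let $\delta$ be the common reduction of $\delta_{\rm ev}$ and $\delta_{\rm odd}$.

**Lemma 8.** *The maps $R$ and $\tau_m$ agree on $H(\bar{\mathsf E},\delta)$.*

*Proof.* Work modulo $2$, and let $h$ be a variable of degree $1$. Perturb the differential of $\operatorname{Tot}\mathcal C_{m+1}[h]$ by $h(1+g)$. Each column then computes Borel equivariant cohomology.

The operator $H(1+g)$ lowers the degree and does not raise $n$, so it is locally nilpotent. The perturbation lemma gives an $h$-linear differential on $\bar{\mathsf E}[h]$,
$$D^{\rm eq}=D^{(m+1)}+h(1+PgI)+O(h^2).$$
A weight-preserving term divisible by $h^2$ would have to raise $n$, so there is none. Also $1+\mathsf s=0$ modulo $2$. Hence the weight-preserving part of $D^{\rm eq}$ is $\delta$. The part that lowers the weight by one is
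$$\Theta=\tau_{m+1}+hR+O(h^2).$$

Restriction to the fixed posets kills $1+g$. After transfer it gives an $h$-linear chain map of degree $0$,
$$\Phi=\Phi_0+\Phi_1+\cdots\colon\ (\bar{\mathsf E}[h],D^{\rm eq})\to(\bar{\mathsf E}[h],D^{(m)}).$$
Here $\Phi_j$ lowers the weight by $j$, and no term raises $n$. The group $\bar{\mathsf E}_{n,k}$ has degree $km-n$ in the source and $k(m-1)-n$ in the target. So on weight $k$,
$$\Phi_0=h^kw_0+h^{k-1}w_1+\dots+w_k,\tag{6}$$
where $w_i$ lowers $n$ by $i$.

We claim that $w_0$ is the identity. This concerns a single column.

The order complex of $\mathcal G_{m+1}(2)$ is $S^m$ with a reflection, based at the fixed point $1<_02$. Its equivariant Thom class lifts $x_{12}$. On the fixed sphere it restricts to $hx_{12}$, because $h$ is the Euler class of the sign representation. By taking products, a monomial $x$ of weight $k$ has an equivariant lift that restricts to $h^kx$.

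In the transferred column, this lift is represented by $x$ plus terms divisible by $h$. For degree reasons those terms have weight less than $k$. Since $\Phi$ does not raise the weight, $w_0x=x$.

The chain map equations show that $\Theta$ and $\Phi_0$ commute with $\delta$, and that
$$\Phi_0\Theta+\Phi_1\delta=\tau_m\Phi_0+\delta\Phi_1 .$$
So $\Phi_0\Theta y=\tau_m\Phi_0y$ in $H(\bar{\mathsf E},\delta)[h]$, for every class $y$ of weight $k+1$. The right side is $h^{k+1}\tau_my$ plus lower powers of $h$. On weight $k$, the operator $\Phi_0$ is monic of degree $k$. Hence $\Theta y$ has degree at most $1$ in $h$, and its coefficient of $h$ is $\tau_my$. That is, $Ry=\tau_my$. ∎

### Proof of Theorem B

We show by induction that $\tau_m-T_m=\delta_mZ-Z\delta_m$ for some integral operator $Z$. This implies that $\tau_m$ and $T_m$ agree on $H(\mathsf E\otimes A,\delta_m)$ for every $A$. For $m=1$ take $Z=0$.

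Assume the statement for $m$. By Lemma 8, $R$ and $T_m$ agree on mod $2$ homology. Over a field, chain maps that agree on homology are homotopic. Lifting a homotopy to $\mathbb Z$, we get integral operators $U$ and $Z'$ with
$$R=T_m+(\delta_{m+1}U+U\delta_{m+1})+2Z'.$$
The term in parentheses commutes with $\delta_{m+1}$. Substituting into (5) and using (1) gives
$$\tau_{m+1}=T_{m+1}+\delta_{m+1}Z'-Z'\delta_{m+1}.$$
This completes the induction.

For the mod $2$ formula, let $\beta_m$ be the Bockstein of $\delta_m$. It sends the class of an integral lift $y$ to the class of $\tfrac12\delta_my$. On $H(\bar{\mathsf E},\delta)$, equation (1) becomes
$$T_m=\beta_mT_{m-1}+T_{m-1}\beta_m .$$
Since $T_{m-1}$ anticommutes with $\delta_{m-1}$ over $\mathbb Z$, it commutes with $\beta_{m-1}$. Hence $T_m=wT_{m-1}+T_{m-1}w$. Iterating gives the binomial formula. ∎

### Proof of Corollary C

Let $W_k\bar{\mathsf E}$ be the part of weight at most $k$, and put $c_m(k)=\dim H(W_k\bar{\mathsf E},D^{(m)})$.

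A monomial of weight at most $k$ on more than $2k$ labels omits a label, so it is simplicially degenerate. Thus $c(k)=\dim H(W_k\bar{\mathsf E},\delta)$ is finite. We have $c_m(k)\le c(k)$, with equality exactly when the spectral sequence of $W_k\bar{\mathsf E}$ collapses at $E_2$.

The $E_2$-pages of these subcomplexes inject into the full $E_2$-page and exhaust it. So the full sequence collapses if and only if $c_m(k)=c(k)$ for all $k$.

The weight filtration shows that $H(W_k\bar{\mathsf E}[h],D^{\rm eq})$ is finitely generated over $\mathbb F_2[h]$. By (6) and $w_0=1$, the map $\Phi$ becomes an isomorphism after inverting $h$. So this module has rank $c_m(k)$.

Setting $h=0$ recovers $D^{(m+1)}$. The universal coefficient theorem now gives
$$c_m(k)\le c_{m+1}(k)\le c(k),$$
and the corollary follows. ∎
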